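\documentclass[12pt,reqno]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sn}{S^{\#}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Primitive Association Schemes\\[2mm] of Order Twice a Prime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
We show that, for all but finitely many primes $p$, Wielandt's theorem on primitive permutation groups of degree $2p$ holds for arbitrary association schemes. That is, a primitive scheme of order $2p$ is symmetric and has rank at most three, and if its rank is three, then $2p-1$ is a square. Nothing is assumed about automorphisms or multiplicities. For every odd prime $p$, we show that such a scheme is commutative, and that the full conclusion holds if its character values are cyclotomic.
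\end{abstract}

\section{Introduction}

The orbits of a transitive permutation group on ordered pairs form an association scheme, but there are many schemes with no nontrivial automorphisms at all. Since the book of Bannai and Ito \cite{BI}, it has been a basic problem to decide which theorems about permutation groups are really theorems about schemes. For groups of prime degree, an answer was given by Hanaki and Uno \cite{HU}: every scheme of prime order is commutative, and its nontrivial valencies are equal. The next case is degree $2p$. Here, Wielandt \cite{Wie} proved in 1956 that a primitive group has rank at most three, and that rank three forces $2p=(2c+1)^2+1$ for some integer $c$.

Wielandt first uses an element of order $p$ to decompose the permutation character, and then computes the subdegrees. His second step is known to be combinatorial: it applies to any strongly regular graph with multiplicities $1$, $p-1$, and $p$ (see \cite[Theorem 2.20]{CvL}). Anagnostopoulou-Merkouri and Cameron \cite{AC} obtained similar results, again for prescribed multiplicities, from Neumann's work \cite{Neu} on degree $3p$. The first step is harder to separate from the group. Kov\'acs, Maru\v si\v c, and Muzychuk \cite{KMM} proved Wielandt's conclusion for primitive bicirculant schemes of order $2p^e$, that is, schemes having an automorphism with two cycles of length $p^e$. Without such an automorphism, to our knowledge, it was not known whether the rank is bounded, or even whether the scheme must be commutative.

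In this paper, we remove the automorphism. We prove that every primitive scheme of order $2p$ is commutative, and that Wielandt's conclusion holds for all of them once $p$ exceeds an absolute constant (see Theorem \ref{thm:main}). For the finitely many remaining primes, we obtain the conclusion when the character values lie in a cyclotomic field, but we do not settle those primes in general.

We fix notation in Section \ref{sec:background}. In Section \ref{sec:odd}, we show that a symmetric scheme whose order is twice an odd number has exactly one nontrivial relation of odd valency. In Section \ref{sec:padic}, we study the adjacency algebra of a primitive scheme of order $2p$ over the $p$-adic integers. This yields commutativity, and divides the schemes into three types.

In Section \ref{sec:II}, we determine the parameters of the symmetric schemes of the first two types, for every odd $p$. The main tool is an integral quadratic form, whose diagonal entries satisfy inequalities that turn out to be equalities. In a scheme of the third type, one of the character fields is not normal over $\Q$. In Section \ref{sec:III}, we show that there are only finitely many such symmetric schemes. Finally, in Section \ref{sec:main}, we treat nonsymmetric schemes and assemble the theorem.

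\section{Background on association schemes}\label{sec:background}

The facts stated without proof in this section are standard; see \cite{BI} and \cite{PHZ}.

\begin{defn} A {\it scheme} on a finite set $X$ is a partition $S$ of $X\times X$ which contains the diagonal $1$, contains the transpose $s^*$ of each $s\in S$, and has the property that the adjacency matrices $\sigma_s$, $s\in S$, span a ring. Its {\it order} is $|X|$ and its {\it rank} is $|S|$. It is {\it commutative} if this ring is commutative, and {\it symmetric} if $s^*=s$ for all $s$. It is {\it primitive} if $1$ and $X\times X$ are the only equivalence relations which are unions of elements of $S$.
\end{defn}

\begin{notn} We let $\Sn=S\setminus\{1\}$. For a commutative ring $R$, we write $RS$ for the $R$-span of the matrices $\sigma_s$. We let $J=\sum_{s\in S}\sigma_s$. For $x\in RS$, we let $\nu(x)$ denote the common row sum of $x$, and $\tau(x)$ its common diagonal entry. Thus, $\nu$ is a ring homomorphism, the {\it trivial character}, and $n_s=\nu(\sigma_s)$ is the {\it valency} of $s$.
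\end{notn}

Writing $\tr$ for the matrix trace, we have
\[\tr(x)=|X|\,\tau(x)\quad\text{and}\quad \tau(\sigma_s\sigma_{t^*})=\delta_{st}n_s.\]
In particular, $n_s$ divides $\tau(\sigma_sx)$ for every $x\in\Z S$.

The {\it multiplicity} $m_\chi$ of an irreducible character $\chi$ of $\Cx S$ is its coefficient in $\tr$; it satisfies $m_\chi\geq\chi(1)$. If $S$ is commutative, then $\Q S$ is a product of number fields. The irreducible characters are the embeddings of these fields, and those belonging to the same field have the same multiplicity. If $K$ is one of the fields, we write $\Tr_K(x)$ for the field trace of the image of $x$ in $K$. For $x\in\Z S$, this is an integer, and
\begin{equation}\label{eqn:parity}
\Tr_K(x^2)\equiv\Tr_K(x)\pmod 2.
\end{equation}
A symmetric scheme is commutative, its fields are totally real, and
\begin{equation}\label{eqn:orth}
\sum_{s\in S}\frac{\chi(\sigma_s)\psi(\sigma_s)}{n_s}=\delta_{\chi\psi}\frac{|X|}{m_\chi}.
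\end{equation}

\begin{rem}\label{rem:krein} Suppose $S$ is symmetric, and let $E_\chi\in\Cx S$ be the primitive idempotent belonging to $\chi$. Entrywise products can be written as $E_\chi\circ E_{\chi'}=|X|^{-1}\sum_\psi q_{\chi\chi'}^\psi E_\psi$. By comparing ranks, the sum of the $m_\psi$ with $q_{\chi\chi'}^\psi\neq0$ is at most $m_\chi m_{\chi'}$. If $S$ is primitive, then the span of $E_\nu$ together with a nonempty proper subset of the other $E_\chi$ is never closed under entrywise products \cite[Section II.9]{BI}.
\end{rem}

The third part of the next lemma is a special case of \cite[Theorem 2.2]{HP}.

\begin{lem}\label{lem:prim} Suppose $p$ is an odd prime and $S$ is a primitive scheme of order $2p$.
\begin{enumerate}
\item If $s\in\Sn$, then $n_s$ is a simple eigenvalue of $\sigma_s$. If $s=s^*$, then the other eigenvalues lie strictly between $-n_s$ and $n_s$.
\item No valency is divisible by $p$.
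\item No nontrivial irreducible character has multiplicity $1$.
\end{enumerate}
\end{lem}

\begin{proof}
By primitivity, the regular digraph $s$ is strongly connected, and it is not bipartite if $s=s^*$. So the first claim follows from the Perron--Frobenius theorem.

Suppose $n_s=p$. Then the other valencies are less than $p$, and we may choose $t\in\Sn$ with $t\neq s$. For $r\neq s$, the coefficient of $\sigma_r$ in $\sigma_s\sigma_t$ is $\tau(\sigma_s\sigma_t\sigma_{r^*})/n_r$. It is divisible by $p$ and is at most $n_t$, so it is zero. Thus $\sigma_s\sigma_t=n_t\sigma_s$. Since the rows of $\sigma_s$ are not constant, this contradicts the first claim.

If $\chi\neq\nu$ and $m_\chi=1$, then the central idempotent of $\chi$ has the form $v\bar v^{T}$ for a nonconstant vector $v$. Its diagonal is constant, so $v_x/v_y$ depends only on the relation containing $(x,y)$. By primitivity, the entries of $v$ are distinct, so all valencies are $1$. Then $S$ comes from a regular group of order $2p$, which is not primitive.
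\end{proof}

\section{Relations of odd valency}\label{sec:odd}

In this section, we prove a restriction on valencies which does not depend on primitivity. It comes from the following familiar fact about even quadratic forms.

\begin{lem}\label{lem:even} Suppose $A$ is a symmetric matrix of size $2j$ over $\Z_2$, with even diagonal and odd determinant. Then $\det A\equiv(-1)^j\pmod 4$.
\end{lem}

\begin{proof}
Some off-diagonal entry is odd. The corresponding principal $2\times2$ submatrix has determinant congruent to $-1$ modulo $4$, so it splits off as an orthogonal summand. The complement again has even diagonal and odd determinant. A change of basis multiplies the determinant by an odd square, so the claim follows by induction.
\end{proof}

\begin{prop}\label{prop:odd} Suppose $S$ is a symmetric scheme on $X$, and $|X|\equiv2\pmod4$. Then exactly one element of $\Sn$ has odd valency.
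\end{prop}

\begin{proof}
There is at least one, since $|X|-1$ is odd. If $r\in S$ and $s\in\Sn$, then $\tau(\sigma_r\sigma_s\sigma_r)$ counts the ordered pairs of $s$ inside an $r$-neighborhood, so it is even. Hence, for $x\in\Z_2S$ and $s\in\Sn$,
\[\tau(x^2)\equiv\nu(x)\quad\text{and}\quad\tau(x^2\sigma_s)\equiv0\pmod2.\]
Let $e$ be the primitive idempotent of $\Z_2S$ with $\nu(e)=1$. Taking $x=1-e$, we see that $\tau$ is even on the ideal $(1-e)\Z_2S$.

Now, suppose $s$ and $t$ are distinct elements of $\Sn$ of odd valency. Since $e\Z_2S$ is local, with residue map $\nu$ modulo $2$, the matrices $A=e\sigma_s+(1-e)$ and $B=e\sigma_t+(1-e)$ are invertible over $\Z_2$. Modulo $2$, the diagonal entries of $A$, $B$, and $AB$ are $\tau(\sigma_s)$, $\tau(\sigma_t)$, and $\tau(\sigma_s\sigma_t)$, all of which are zero. By Lemma \ref{lem:even}, the determinants of $A$, $B$, and $AB$ are all congruent to $-1$ modulo $4$, which is impossible.
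\end{proof}

\section{Adjacency algebras over the $p$-adic integers}\label{sec:padic}

From now on, $p$ is an odd prime and $S$ is a primitive scheme of order $2p$. In this section, we show that $S$ is commutative, and we describe how $p$ ramifies in $\Q S$. We begin as Hanaki \cite{Han} and Hanaki and Uno \cite{HU} do for prime power order. An idempotent $\varepsilon$ of $\Z_pS$ has rank $2p\,\tau(\varepsilon)$, so its rank is divisible by $p$. The same is true over any unramified extension of $\Z_p$.

\begin{lem}\label{lem:corner} If $\varepsilon$ is a primitive idempotent of $\Z_pS$, then $\varepsilon\Q_pS\varepsilon$ is either simple or a product of two totally ramified field extensions of $\Q_p$.
\end{lem}

\begin{proof}
The ring $\Lambda=\varepsilon\Z_pS\varepsilon$ is local. If its residue field were larger than $\F_p$, then $\varepsilon$ would split over an unramified extension, so it would have rank $2p$. But then $\varepsilon=1$, and $\nu$ would map $\Lambda$ onto $\F_p$. Thus, $\rad\Lambda$ has index $p$ in $\Lambda$.

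By Lemma \ref{lem:prim}, the form $\tau(xx')$ is unimodular on $\Z_pS$, hence on its orthogonal summand $\Lambda$. So the dual lattice $M$ of $\rad\Lambda$ contains $\rad\Lambda$ with index $p^2$.

Write $\varepsilon\Q_pS\varepsilon=\prod_i\operatorname{Mat}_{r_i}(D_i)$, where $D_i$ is a division algebra with residue field $k_i$. Choose a maximal order containing $\Lambda$. Its quotient by its radical is $\prod_i\operatorname{Mat}_{r_i}(k_i)$; see \cite[Sections 14 and 17]{Rei}. The image of $\rad\Lambda$ in this quotient is nilpotent, so it is strictly upper triangular in suitable bases. Let $\Gamma$ be the preimage of the upper triangular matrices. Then $\rad\Lambda\subseteq\rad\Gamma$, and $\Gamma/\rad\Gamma\cong\prod_ik_i^{r_i}$.

If $\gamma\in\Gamma$ and $x\in\rad\Lambda$, then the powers of $\gamma x$ tend to zero. Hence $\tr(\gamma x)\in p\Z_p$, and $\tau(\gamma x)\in\Z_p$. Thus $\Gamma\subseteq M$, so $\prod_i|k_i|^{r_i}\leq p^2$. If there is more than one factor, then there are two, each with $r_i=1$ and $k_i=\F_p$. A finite-dimensional division algebra over $\Q_p$ with residue field $\F_p$ is a totally ramified field.
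\end{proof}

\begin{prop}\label{prop:types} The scheme $S$ is commutative, and it is of one of the following types.
\begin{enumerate}
\item[I.] $\Q S=\Q\times K$ for a field $K$.
\item[II.] $\Q S=\Q\times K\times E\Q S$, where $E$ is an idempotent of rank $p$, and $K$ is a field of degree $d$ and multiplicity $m$, with $md=p-1$. For $x\in\Z S$, we have $\Tr_K(x)\equiv d\nu(x)\pmod p$.
\item[III.] $\Q S=\Q\times K\times L$ for fields $K$ and $L$ of multiplicities $m$ and $f$. Here $K\otimes\Q_p=F_1\times F_2$ and $L\otimes\Q_p=F_3$, where $F_1,F_2,F_3$ are totally ramified fields of degrees $d,b,k$, with
\[md=p-1,\qquad mb+fk=p,\qquad 1\leq b<d.\]
An element $x\in\Z S$ has residue $\nu(x)$ in $F_1$, and it has a common residue $\varphi(x)\in\F_p$ in $F_2$ and $F_3$.
\end{enumerate}
\end{prop}

\begin{proof}
The trivial character gives a factor $\Q_p$ of $\Q_pS$. If the identity is primitive in $\Z_pS$, then Lemma \ref{lem:corner} shows that the complementary factor is a field, so $S$ is of type I.

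Otherwise, $1=\varepsilon+\varepsilon'$ for primitive idempotents of rank $p$, with $\nu(\varepsilon)=1$. By Lemma \ref{lem:corner}, $\varepsilon\Q_pS\varepsilon=\Q_p\times F_1$, where $F_1$ is totally ramified. If $F_1$ has degree $d$ and multiplicity $m$, then $1+md=p$. The simple factor of $\Q_pS$ containing $F_1$ is $\operatorname{Mat}_j(F_1)$ for some $j$, and it contributes $(j-1)(p-1)$ to the rank of $\varepsilon'$. If $j>1$, the remaining factors would contribute exactly $1$, contrary to Lemma \ref{lem:prim}. So $j=1$, and $\varepsilon$ is central. Since $\varepsilon\Z_pS$ is local, $x$ has residue $\nu(x)$ in $F_1$.

If $\varepsilon'\Q_pS$ is simple, then its multiplicity divides $p$ and is not $1$, so $\varepsilon'\Q_pS=\Q_p$, with multiplicity $p$. If not, it is a product $F_2\times F_3$ of totally ramified fields, in which each $x\in\Z S$ has the same residue. Their multiplicities exceed $1$, and they are coprime because $\varepsilon'$ has rank $p$. In either case, $S$ is commutative.

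Let $K$ be the factor of $\Q S$ which has $F_1$ as a completion. If $K\otimes\Q_p=F_1$, then $S$ is of type II, with $E=\varepsilon'$. Otherwise, since all completions of $K$ have multiplicity $m$, we may number the fields so that $K\otimes\Q_p=F_1\times F_2$. Then $S$ is of type III; we have $b<d$ since $fk>1$.
\end{proof}

\begin{rem}\label{rem:normal} In type III, the two primes of $K$ above $p$ have different ramification indices. Thus, $K$ is not normal over $\Q$.
\end{rem}

\section{Schemes of types I and II}\label{sec:II}

In this section, we assume that $S$ is symmetric, and we prove Wielandt's conclusion for the first two types.

\begin{lem}\label{lem:I} If $S$ is of type I, then $S$ has rank two.
\end{lem}

\begin{proof}
If $K$ has multiplicity $m$, then $m|\Sn|=2p-1$. For $s\in\Sn$, the valency $n_s=-m\Tr_K(\sigma_s)$ is a multiple of $m$. These valencies add up to $2p-1$, so each equals the odd number $m$. By Proposition \ref{prop:odd}, $|\Sn|=1$.
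\end{proof}

For the rest of the section, $S$ is of type II. Let $\beta=\dim E\Q S$, so that $|\Sn|=d+\beta$. The linear form $y$ below plays the role of the integers obtained from the trace congruences in \cite{Wie} and \cite{Neu}.

\begin{notn} For $x,x'\in\Q S$, let
\begin{gather*}
y(x)=\frac{d\nu(x)-\Tr_K(x)}{p},\qquad \theta(x)=\frac{\tr(Ex)}{p},\qquad w(x,x')=\theta(xx')-\theta(x)\theta(x'),\\
Q(x,x')=\nu(x)y(x')+\nu(x')y(x)-my(x)y(x')-y(xx').
\end{gather*}
We write $y_s$, $\theta_s$, $w_{st}$, and $Q_{st}$ for the values on adjacency matrices. In this section, sums over $s$ run through $\Sn$.
\end{notn}

\begin{lem}\label{lem:forms} These four forms take integer values on $\Z S$, and the following hold.
\begin{enumerate}
\item The forms $w$ and $Q$ are positive semidefinite, and $Q(x,x)\geq y(x)^2/d$. If $w(x,x)=0$, then $Ex=\theta(x)E$.
\item For $s,t\in\Sn$, we have $y_s\geq1$, $n_s=my_s-\theta_s$, $Q_{ss}\equiv(m+1)y_s\pmod 2$, and
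\begin{equation}\label{eqn:gram}
2n_s\delta_{st}=mQ_{st}+2\theta_s\theta_t+w_{st}.
\end{equation}
\item We have $\sum y_s=2d$, $\sum\theta_s=-1$, and $\sum\theta_s^2/n_s=1$. Also, $2E=1+\sum(\theta_s/n_s)\sigma_s$.
\item The matrix $P$ with entries $mQ_{st}/(2\sqrt{n_sn_t})$, $s,t\in\Sn$, is a projection of rank $d$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:types}, $y$ is integral. From $2p\,\tau=\nu+m\Tr_K+p\theta$ and $md=p-1$, we get
\begin{equation}\label{eqn:tau}
2\tau=\nu-my+\theta,
\end{equation}
so the other forms are integral too. Substituting $\Tr_K=d\nu-py$, one checks that
\[Q(x,x)=\frac1p\left(\Tr_K(x^2)-\frac{\Tr_K(x)^2}{d}\right)+\frac{y(x)^2}{d}.\]
The first term is nonnegative since $K$ is totally real. Also, $w(x,x)$ is the variance of the eigenvalues of $x$ on the image of $E$. This proves the first claim.

Lemma \ref{lem:prim} gives $y_s>0$. Applying Equation \eqref{eqn:tau} to $\sigma_s$ gives $n_s=my_s-\theta_s$, and applying it to $\sigma_s\sigma_t$ then gives Equation \eqref{eqn:gram}. By \eqref{eqn:parity}, $y(\sigma_s^2)\equiv y_s\pmod2$, which gives the parity of $Q_{ss}$.

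The first two sums are obtained by evaluating $y$ and $\theta$ at $J-1$. For $s\in S$, the coefficient of $\sigma_s$ in $E$ is $\tau(E\sigma_s)/n_s=\theta_s/(2n_s)$. This gives the formula for $E$, and the third sum follows from $\theta(E)=1$.

Finally, $Q$ factors through $\Q\times K$, and $w$ factors through $E\Q S$. Both have $1$ in their kernels, so their ranks are at most $d$ and $\beta-1$. By Equation \eqref{eqn:gram}, $P$ and $1-P$ have ranks at most $d$ and $\beta$. These add up to the size of $P$, so $P$ is a projection of rank $d$.
\end{proof}

We will often use the diagonal case of Equation \eqref{eqn:gram} in the form
\begin{equation}\label{eqn:diag}
m(2y_s-Q_{ss})=2\theta_s(\theta_s+1)+w_{ss}.
\end{equation}
Both terms on the right are nonnegative, so $1\leq Q_{ss}\leq2y_s$. Note also that $\sum(2-y_s)=2\beta$.

\begin{lem}\label{lem:meven} The multiplicity $m$ is even.
\end{lem}

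\begin{proof}
Suppose $m$ is odd, so that $m\geq3$ and each $Q_{ss}$ is even. If $y_s=1$, then $Q_{ss}=2$, so $w_{ss}=0$ and $\theta_s\in\{0,-1\}$. At least two relations have $y_s=1$. At most one of them has $\theta_s=0$, by Proposition \ref{prop:odd}, since then $n_s=m$. So we may fix $s$ with $y_s=1$ and $\theta_s=-1$.

For $t\neq s$, Equation \eqref{eqn:gram} gives $mQ_{st}=2\theta_t$, so $m$ divides $\theta_t$. In particular, $\theta_t\neq-1$. Thus, exactly two relations have $y$-value $1$, and all others have $y$-value $2$. Now Equation \eqref{eqn:diag} gives $\theta_t(\theta_t+1)\leq m$, so $\theta_t=0$ for all $t\neq s$. Then $\sum\theta_t^2/n_t=1/(m+1)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:onetwo} Exactly $2\beta$ elements of $\Sn$ have $y_s=1$, and these have $Q_{ss}=1$. The other $d-\beta$ elements have $y_s=2$ and $\theta_s=w_{ss}=0$.
\end{lem}

\begin{proof}
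If $y_s=1$, then $Q_{ss}$ is odd by Lemma \ref{lem:meven}, so $Q_{ss}=1$. If $y_s\geq2$, then $Q_{ss}\leq2y_s\leq y_s^2$. Thus, $Q_{ss}\leq y_s^2$ for all $s$. On the other hand, $P$ has trace $d$, so
\[\sum\frac{m^2y_s^2}{n_s}=\sum\frac{(n_s+\theta_s)^2}{n_s}=(2p-1)-2+1=2md=\sum\frac{m^2Q_{ss}}{n_s}.\]
Hence $Q_{ss}=y_s^2$ for all $s$. It follows that $y_s\in\{1,2\}$, which gives the two counts. If $y_s=2$, then Equation \eqref{eqn:diag} gives $w_{ss}=0$ and $\theta_s\in\{0,-1\}$.

Suppose $y_s=2$ and $\theta_s=-1$. As before, $m$ divides $2\theta_t$ for $t\neq s$. Since $2\theta_t(\theta_t+1)\leq m$, we get $\theta_t\leq0$. Since $\sum\theta_t=-1$, all these $\theta_t$ vanish, and again this contradicts $\sum\theta_t^2/n_t=1$.
\end{proof}

\begin{lem}\label{lem:pairs} There is a positive integer $c$ with $m=2c(c+1)$, and, writing $R=2c+1$, there are relations $r,r'\in\Sn$ such that
\[n_r=cR,\qquad n_{r'}=(c+1)R,\qquad E\sigma_r=cE,\qquad 2RE=R+\sigma_r-\sigma_{r'}.\]
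The remaining elements of $\Sn$ can be partitioned into $d-1$ sets, such that the sum $A_i$ of the adjacency matrices in each set satisfies $\nu(A_i)=2m$ and $EA_i=0$.
\end{lem}

\begin{proof}
If $y_s=2$, then $n_s=2m$, $E\sigma_s=0$, and $Q_{st}=0$ for $t\neq s$. If $y_s=y_t=1$, then $Q_{st}\in\{0,1,-1\}$, and the value $-1$ is excluded by applying $Q(x,x)\geq y(x)^2/d$ to $x=\sigma_s+\sigma_t$. So the relations with $y$-value $1$ fall into classes, with $Q_{st}=1$ within a class and $Q_{st}=0$ between classes.

Thus, $P$ is block diagonal, with blocks of rank one. It follows that there are $\beta$ classes, and that the numbers $m/(2n_s)$ add up to $1$ over each class. A class with one element would have $\theta_s=m/2$, contrary to $2\theta_s(\theta_s+1)\leq m$. Hence each class has exactly two elements. For a class $\{s,t\}$, the equation $1/n_s+1/n_t=2/m$ is equivalent to each of
\[\theta_sn_t+\theta_tn_s=0\quad\text{and}\quad m(\theta_s+\theta_t)=2\theta_s\theta_t.\]

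Not all $\theta_s$ vanish, so some class $\{r,r'\}$ has $\theta_r=c>0$ and $\theta_{r'}=-c'<0$. Then $m(c'-c)=2cc'$, so $c'>c$, and by Equation \eqref{eqn:diag},
\[m\geq2c'(c'-1)\geq2c'c=m(c'-c)\geq m.\]
Therefore, $c'=c+1$, $m=2c(c+1)$, and $w_{rr}=w_{r'r'}=0$. This gives the two valencies and $E\sigma_r=cE$. Since $\theta_r^2/n_r+\theta_{r'}^2/n_{r'}=1$, all other $\theta_s$ vanish, which gives the formula for $E$.

Any other class $\{s,t\}$ has $n_s=n_t=m$, and Equation \eqref{eqn:gram} gives $w_{ss}=w_{tt}=m$ and $w_{st}=-m$. Thus, $E(\sigma_s+\sigma_t)=0$. These $\beta-1$ classes, and the $d-\beta$ singletons $\{s\}$ with $y_s=2$, form the required partition.
\end{proof}

\begin{prop}\label{prop:II} If $S$ is symmetric of type II, then $S$ has rank three. Moreover, $2p=(2c+1)^2+1$, the nontrivial valencies are $c(2c+1)$ and $(c+1)(2c+1)$, and the nontrivial multiplicities are $p-1$ and $p$.
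\end{prop}

\begin{proof}
The $d+2$ matrices $1,\sigma_r,\sigma_{r'},A_1,\ldots,A_{d-1}$ lie in the algebra $B=\Q\times K\times\Q E$, so they form a basis of it. They are zero-one matrices with disjoint supports, so multiplication by $\sigma_r$ on $B$ has a nonnegative integer matrix in this basis. We compute its trace in two ways.

Since $\Tr_K(\sigma_r)=dn_r-p=-dc-1$, the trace is
\[n_r+\Tr_K(\sigma_r)+c=c(R+1-d)-1.\]
This is nonnegative, so $d\leq R$.

Now we consider the diagonal entries modulo $R$. The entry at $1$ is zero. The entry at $A_i$ is $\tau(\sigma_rA_i^2)/(2m)$. It is divisible by $R$, since $R$ divides $n_r$ and $2m=R^2-1$. Let $\alpha$ and $\alpha'$ be the entries at $\sigma_r$ and $\sigma_{r'}$, and let $z=\tau(\sigma_r^2\sigma_{r'})$. Comparing the coefficients of $\sigma_r$ and $\sigma_{r'}$ in
\[\sigma_r(R+\sigma_r-\sigma_{r'})=c(R+\sigma_r-\sigma_{r'}),\]
we get $R+\alpha-z/n_r=c$ and $z/n_{r'}-\alpha'=-c$. Hence
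\[\alpha+\alpha'=-1+\frac{z}{c(c+1)}.\]
Since $z$ is divisible by both $n_r$ and $n_{r'}$, it is divisible by $c(c+1)R$. So the trace is congruent to $-1$ modulo $R$.

Comparing the two computations, we see that $R$ divides $d-1$, so $d=1$. Since $1\leq\beta\leq d$, the rank is three. Finally, $2p=2m+2=R^2+1$.
\end{proof}

\section{Schemes of type III}\label{sec:III}

In this section, we assume that $S$ is symmetric of type III, and we show that $p$ is bounded. We first show that both multiplicities are large, and we derive some congruences. We then treat three cases, according to the sizes of $k$ and $d$. The symbols $O$ and $o$ refer to $p\to\infty$, and all estimates are uniform in $S$.

Let $N=d+b$ be the degree of $K$. From Proposition \ref{prop:types}, we have
\[|\Sn|=N+k,\qquad mN+fk=2p-1,\qquad m<fk<p\leq mN,\qquad N<2d.\]
Also, $fk\equiv p\equiv1\pmod m$, and $\gcd(b,k)=1$ since $mb+fk=p$.

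\begin{lem}\label{lem:large} We have $f^2\geq mb$, $f^4\geq p-1$, and $m^2\geq f$.
\end{lem}

\begin{proof}
By Remark \ref{rem:krein}, $q_{\chi\chi'}^\psi\neq0$ for some embeddings $\chi,\chi'$ of $L$ and $\psi$ of $K$. This condition is preserved by Galois conjugation. So, having embedded $\overline\Q$ in $\overline\Q_p$, we may take $\psi$ to belong to whichever of $F_1$ and $F_2$ we like.

The fields $F_i$ are totally ramified of degree less than $p$, so they are tamely ramified. A generator $\gamma$ of tame inertia therefore permutes their embeddings in three cycles, of lengths $d$, $b$, and $k$. Thus, $\gamma^k$ fixes $\chi$ and $\chi'$. The orbit of $\psi$ under $\gamma^k$ has length $b$ if $\psi$ belongs to $F_2$, and length $d/\gcd(d,k)$ if $\psi$ belongs to $F_1$. By Remark \ref{rem:krein},
\[mb\leq f^2\quad\text{and}\quad md\leq f^2\gcd(d,k).\]
Since $\gcd(d,k)$ divides $md-fk=mb-1>0$, we get $p-1\leq f^4$. Exchanging the roles of $K$ and $L$ in the first sentence gives $f\leq m^2$.
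\end{proof}

\begin{notn} For $s,t\in\Sn$, let
\[g_s=\gcd(n_s,m),\quad h_s=\gcd(n_s,f),\quad\Phi_s=\Tr_L(\sigma_s),\quad W_{st}=\frac{k\Tr_L(\sigma_s\sigma_t)-\Phi_s\Phi_t}{p}.\]
For $T\subseteq\Sn$, let $r_K(T)$ and $r_L(T)$ be the dimensions of the spans of the images of the $\sigma_s$, $s\in T$, in $K$ and in $L$.
\end{notn}

For $x\in\Z S$, we have
\begin{equation}\label{eqn:modp}
\Tr_K(x)\equiv d\nu(x)+b\varphi(x)\quad\text{and}\quad\Tr_L(x)\equiv k\varphi(x)\pmod p.
\end{equation}
Thus, $W$ is an integer matrix. It is positive semidefinite, and $W_{ss}=0$ exactly when the image of $\sigma_s$ in $L$ is rational.

\begin{lem}\label{lem:cong} Suppose $s,t\in\Sn$ and $x\in\Z S$.
\begin{enumerate}
\item $h_s$ divides $\Tr_K(\sigma_sx)$, and $g_s$ divides $\Tr_L(\sigma_sx)$.
\item $2\Phi_s\Phi_t+W_{st}+2k\delta_{st}\Phi_s\equiv0\pmod m$.
\item With at most one exception, the relations $s$ for which $\sigma_s$ vanishes in $L$ have $n_s\geq2m$.
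\item $\sum_{s\in\Sn}\Phi_s^2/n_s=2pk/f-k^2$ and $\sum_{s\in\Sn}\Phi_sW_{st}/n_s=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three claims come from the identity
\begin{equation}\label{eqn:trace}
2p\,\tau=\nu+m\Tr_K+f\Tr_L.
\end{equation}
Applying it to $\sigma_sx$ gives the first, since $m$ and $f$ are coprime. Applying it to $\sigma_s$ gives $kn_s\equiv-\Phi_s\pmod m$. Applying it to $k^2\sigma_s\sigma_t$ then gives the second.

If $\sigma_s$ vanishes in $L$, then $n_s=-m\Tr_K(\sigma_s)$ is a multiple of $m$. If $n_s=m$, then $\Tr_K(\sigma_s)=-1$ and $\Tr_K(\sigma_s^2)=2p-m$. By \eqref{eqn:parity}, $m$ is odd, so Proposition \ref{prop:odd} gives the third claim.

By Equation \eqref{eqn:orth}, we have $\sum_{s\in S}\Tr_L(\sigma_s)\Tr_L(x\sigma_s)/n_s=(2p/f)\Tr_L(x)$. For the last claim, take $x=1$ and $x=k\sigma_t-\Phi_t$, and remove the term $s=1$.
\end{proof}

\begin{lem}\label{lem:rank} Suppose $q$ is a positive integer, and a diagonal integer matrix with entries $a_i$ is congruent modulo $q$ to an integer matrix of rank at most $j$. Then $\prod_iq/\gcd(a_i,q)\leq q^j$. In particular, for any $T\subseteq\Sn$,
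\[\prod_{s\in T}\frac{m}{2g_s}\leq m^{r_L(T)+1}\quad\text{and}\quad\prod_{s\in T}\frac{f}{2h_s}\leq f^{N+1}.\]
\end{lem}

\begin{proof}
The first product is the order of the group generated by the columns modulo $q$, and this group can be generated by $j$ elements. By Equation \eqref{eqn:trace}, the diagonal matrix with entries $2pn_s$, $s\in T$, is congruent modulo $m$ to the matrix with entries $n_sn_t+f\Tr_L(\sigma_s\sigma_t)$, whose rank is at most $r_L(T)+1$. The argument modulo $f$ is the same, with $r_K(T)\leq N$.
\end{proof}

\begin{lem}\label{lem:k1} If $k=1$, then $p$ is bounded.
\end{lem}

\begin{proof}
Here $\Phi_s$ is an eigenvalue of $\sigma_s$, so $y_s=(n_s+\Phi_s)/m$ is a positive integer by Lemma \ref{lem:prim}. These $d+b+1$ integers add up to $(2p-2)/m=2d$, so at least $2b+2$ of them equal $1$. By Lemma \ref{lem:cong}(3), at most one relation has $y_s=1$ and $\Phi_s=0$.

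Since $W=0$, Lemmas \ref{lem:cong}(2) and \ref{lem:rank} show that the numbers $m/\gcd(2\Phi_s,m)$ have product at most $m$. So at most two of them exceed $m^{1/3}$. This leaves at least $2b-1\geq b$ relations with $n_s=m-\Phi_s$ and $|\Phi_s|\geq m^{2/3}/2$. Each of these has $\Phi_s^2/n_s\geq m^{1/3}/6$. By Lemma \ref{lem:cong}(4), and since $f>m$,
\[\frac{bm^{1/3}}6\leq\frac{2p}f-1=1+\frac{2mb}f<3b.\]
Thus, $m<18^3$, and Lemma \ref{lem:large} bounds $p$.
\end{proof}

\begin{lem}\label{lem:smalld} If $k\geq2$ and $d\leq p^{1/30}$, then $p$ is bounded.
\end{lem}

\begin{proof}
We have $fk>m\geq p^{29/30}/2$. We first estimate $k$. Let $T$ be the set of $s\in\Sn$ with $h_s<fp^{-1/30}$. By Lemma \ref{lem:rank}, $(p^{1/30}/2)^{|T|}\leq p^{N+1}$, so $|T|=O(N)$. Thus, the number $M$ of other elements of $\Sn$ is at least $k-O(p^{1/30})$.

No $\sigma_s$ vanishes in $K$, since its residue $n_s$ in $F_1$ is nonzero. So $\Tr_K(\sigma_s^2)\geq h_s$ by Lemma \ref{lem:cong}(1). Using the Cauchy--Schwarz inequality and Equation \eqref{eqn:orth}, we get
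\[\frac{M^2}{2p}\leq\sum_{s\in\Sn\setminus T}\frac1{n_s}\leq\frac{p^{1/30}}f\sum_{s\in S}\frac{\Tr_K(\sigma_s^2)}{n_s}=\frac{p^{1/30}}f\cdot\frac{2pN}m.\]
Hence $M^2=O(kp^{4/30})$, and so $k=O(p^{4/30})$. It follows that $k\Tr_L(\sigma_s^2)\leq2pn_sk/f=O(p^{13/10})$, whence
\[\Phi_s=O(p^{13/20})\quad\text{and}\quad W_{st}=O(p^{3/10}).\]

Since $k\geq2$, we may fix $t$ with $W_{tt}>0$. For $s\neq t$, three applications of Lemma \ref{lem:cong}(2) give
\[\Phi_tW_{st}\equiv-2\Phi_t^2\Phi_s\equiv\Phi_s(W_{tt}+2k\Phi_t)\equiv\Phi_sW_{tt}-kW_{st}\pmod m.\]
The first and last expressions are $O(p^{19/20})$, which is $o(m)$. So, if $p$ is large, they are equal. Letting $\lambda=(\Phi_t+k)/W_{tt}$, we then have $\Phi_s=\lambda W_{st}-k\delta_{st}$ for every $s\in\Sn$. Now Lemma \ref{lem:cong}(4) gives
\[\frac{2pk}f-k^2=\sum_{s\in\Sn}\frac{\Phi_s(\lambda W_{st}-k\delta_{st})}{n_s}=-\frac{k\Phi_t}{n_t}\leq k^2.\]
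This says that $p\leq fk$, a contradiction.
\end{proof}

In the remaining case, we will find almost $N$ relations which vanish in $L$. Their valencies will be too large to fit into the scheme.

\begin{lem}\label{lem:many} If $d>p^{1/30}$, then at least $N-o(N)$ elements $s\in\Sn$ satisfy
\begin{equation}\label{eqn:good}
n_s\leq m\log p\quad\text{and}\quad g_s\geq mp^{-1/50}.
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be the set of $s\in\Sn$ with $4n_s\leq mh_s$, and let $T=\Sn\setminus U$. Suppose $j$ elements of $U$ have linearly independent images in $K$. Their Gram determinant $\det(\Tr_K(\sigma_s\sigma_t))$ is a positive integer. It is divisible by $\prod h_s$, by Lemma \ref{lem:cong}(1), and the matrix has rank at most two modulo $p$, by \eqref{eqn:modp}. So Hadamard's inequality gives
\[p^{j-2}\prod h_s\leq\prod\Tr_K(\sigma_s^2)\leq\prod\frac{2pn_s}m\leq\prod\frac{ph_s}2.\]
Thus, $2^j\leq p^2$, and $r_K(U)=o(N)$.

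At most $2p/(m\log p)=o(N)$ relations have $n_s>m\log p$. If there are $M$ other elements of $T$, then each has $h_s<4\log p$, so $(f/(8\log p))^M\leq f^{N+1}$ by Lemma \ref{lem:rank}. Since $f^4\geq p-1$, we get $|T|\leq N+o(N)$.

Now, regard $K$ as an ideal of $\Q S$. The elements $x\in K$ with $\tau(x\sigma_s)=0$ for all $s\in U\cup\{1\}$ form a space of dimension at least $N-r_K(U)-1$. Each such element is a linear combination of the $\sigma_s$ with $s\in T$, and vanishes in $L$. Therefore, $|T|\geq N-o(N)$ and $r_L(T)=o(N)$. Applying Lemma \ref{lem:rank} to the set of $s\in T$ with $g_s<mp^{-1/50}$, we see that this set has $O(r_L(T)+1)=o(N)$ elements.
\end{proof}

\begin{lem}\label{lem:larged} If $k\geq2$ and $d>p^{1/30}$, then $p$ is bounded.
\end{lem}

\begin{proof}
Choose adjacency matrices $x_1=1,x_2,\ldots,x_k$ whose images form a basis of $L$, and let $\Delta=\det(\Tr_L(x_ix_j))$. Let $\rho=p/(fk)>1$. By \eqref{eqn:modp} and Hadamard's inequality,
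\begin{equation}\label{eqn:disc}
p^{k-1}\leq\Delta\leq k\prod_{i=2}^k\frac{2p\,\nu(x_i)}f\leq(16p\rho)^{k-1}.
\end{equation}
In the last step, we used $k\leq2^{k-1}$, and the fact that $\nu(x_2),\ldots,\nu(x_k)$ have average at most $4p/k$.

Suppose $p$ is large, $s$ satisfies \eqref{eqn:good}, and the image $\xi$ of $\sigma_s$ in $L$ is nonzero. We claim that
\begin{equation}\label{eqn:claim}
\Tr_L(\sigma_s^2)\geq\frac{kg_s^2}{256\,p^{1/5}}.
\end{equation}

First, suppose $\rho\leq p^{1/10}$. The matrix with entries $\Tr_L(\sigma_sx_ix_j)$ has determinant $\operatorname{Norm}(\xi)\Delta\neq0$. Its entries are divisible by $g_s$, and it has rank at most one modulo $p$. So its determinant is divisible by $g_s^kp^{k-1}$. By \eqref{eqn:disc}, $|\operatorname{Norm}(\xi)|\geq(g_s/(16\rho))^k$, and the claim follows from the inequality of arithmetic and geometric means.

Next, suppose $\rho>p^{1/10}$. Then $f^2\geq mb=p-fk\geq p/2$ by Lemma \ref{lem:large}, so $f/k\geq\rho/2$. If $\xi$ were irrational, then $W_{ss}$ would be a positive multiple of $g_s$, by Lemma \ref{lem:cong}(1). We would then have
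\[n_s\geq\frac{f\Tr_L(\sigma_s^2)}{2p}\geq\frac{fW_{ss}}{2k}\geq\frac{\rho g_s}4>m\log p,\]
contrary to \eqref{eqn:good}. So $\xi$ is a rational integer. Since $g_s$ divides $\Phi_s=k\xi$ and is coprime to $k$, we have $|\xi|\geq g_s$, and the claim again follows.

By Equation \eqref{eqn:orth}, $\sum_{s\in S}\Tr_L(\sigma_s^2)/n_s=2pk/f$. So, by \eqref{eqn:claim}, the number of relations which satisfy \eqref{eqn:good} and do not vanish in $L$ is
\[O\left(\frac pm\cdot\frac{p^{6/25}\log p}f\right).\]
This is $o(N)$, since $f^4\geq p-1$. By Lemmas \ref{lem:many} and \ref{lem:cong}(3), there are then $N-o(N)$ relations which vanish in $L$ and have valency at least $2m$.

The matrices $x_2,\ldots,x_k$ do not vanish in $L$. By \eqref{eqn:disc}, their valencies have geometric mean at least $f/4$, so they add up to at least $fk/8$. Therefore,
\[mN+fk=2p-1\geq(2-o(1))mN+\frac{fk}8.\]
Since $fk<mN$, this is impossible for large $p$.
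\end{proof}

Lemmas \ref{lem:k1}, \ref{lem:smalld}, and \ref{lem:larged} cover all cases, so we have proved the following.

\begin{prop}\label{prop:III} There is an absolute constant $p_0$ such that, for $p>p_0$, no symmetric primitive scheme of order $2p$ is of type III.
\end{prop}

\section{Wielandt's theorem for schemes}\label{sec:main}

In this section, we drop the assumption that $S$ is symmetric. Since $S$ is commutative, the relations $s\cup s^*$ form a symmetric scheme $\tilde S$, which is again primitive.

\begin{lem}\label{lem:sym} If $\tilde S$ is of type I or II, then $S=\tilde S$.
\end{lem}

\begin{proof}
Suppose $r\in S$ and $r\neq r^*$. Then $r\cup r^*$ has even valency. By Lemma \ref{lem:I} and Proposition \ref{prop:II}, $\tilde S$ is of type II, and $2n_r$ is the even one of the two numbers $c(2c+1)$ and $(c+1)(2c+1)$. Thus, $S$ has rank four. One character of $\tilde S$ splits into two complex conjugate characters of $S$, and it must be the one with even multiplicity $p-1$.

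It follows that $-(\sigma_r-\sigma_{r^*})^2$ has a single nonzero eigenvalue $\lambda$, of multiplicity $p-1$, and $\lambda$ is an integer. Taking traces gives $\lambda(p-1)=4pn_r$. Since $p-1=2c(c+1)$, we see that $c(c+1)$ divides $2n_r$. This forces $c=1$, so $p=5$, $n_r=3$, and $\lambda=15$.

Now $\sigma_r+\sigma_{r^*}$ has eigenvalues $6,-2,1$ with multiplicities $1,5,4$. So $\sigma_r$ has eigenvalues $3$, $-1$, and $(1\pm\sqrt{-15})/2$, with multiplicities $1,5,2,2$. Hence
\[\tr(\sigma_r^3)=0\quad\text{and}\quad\tr(\sigma_r^2\sigma_{r^*})=30.\]
By the second equation, $\sigma_r$ occurs in $\sigma_r^2$. So each of the three out-neighbors of a point has an in-neighbor among the other two. Since $r$ has no cycles of length two, these three points form a directed triangle, contrary to the first equation.
\end{proof}

\begin{thm}\label{thm:main} Suppose $p$ is an odd prime and $S$ is a primitive scheme of order $2p$. Then $S$ is commutative. Suppose, moreover, that $p>p_0$, or that the character values of $S$ lie in a cyclotomic field. Then $S$ is symmetric and has rank at most three. If the rank is three, then
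\[2p=(2c+1)^2+1\]
for a positive integer $c$, the valencies are $1$, $c(2c+1)$, and $(c+1)(2c+1)$, and the multiplicities are $1$, $p-1$, and $p$.
\end{thm}

\begin{proof}
Commutativity is part of Proposition \ref{prop:types}. If $p>p_0$, then $\tilde S$ is not of type III, by Proposition \ref{prop:III}. If the character values of $S$ are cyclotomic, then the factors of $\Q\tilde S$ are normal over $\Q$, so the same holds by Remark \ref{rem:normal}. Now apply Lemma \ref{lem:sym}, Lemma \ref{lem:I}, and Proposition \ref{prop:II}.
\end{proof}

\begin{cor} If $p>p_0$ is prime, then a primitive distance-regular graph on $2p$ vertices has diameter at most two.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the scheme of distance relations.
\end{proof}

\begin{rem} Rank three does occur. The Petersen graph gives an example with $p=5$, and the block graphs of the Steiner triple systems on $13$ points give examples with $p=13$; see \cite{AC}.
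\end{rem}

\begin{rem} The estimates in Section \ref{sec:III} are effective, but they give a very large value of $p_0$, which we have not computed. We do not know whether type III occurs for any prime. By Lemma \ref{lem:sym}, this is the only way in which Wielandt's conclusion could fail.
\end{rem}

A scheme coming from a permutation group has cyclotomic character values, so Theorem \ref{thm:main} contains Wielandt's theorem for every odd prime. His proof, and that of Kov\'acs, Maru\v si\v c, and Muzychuk, obtain their control over the eigenvalues from an automorphism. In our proof, that control comes from the ramification of $p$ in the adjacency algebra, together with the fact that the order is twice an odd number. Their result also covers bicirculant schemes of order $2p^e$ with $e>1$, to which Lemma \ref{lem:corner} does not apply.

\end{document}
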